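\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fB}{\mathfrak B}

\begin{document}

\title[A short proof of the Onishi--Yoshioka theorem]
{A short proof of the Onishi--Yoshioka theorem on two-dimensional moduli spaces of sheaves on K3 surfaces}
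\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be a primitive isotropic Mukai vector of positive rank on a K3 surface. Onishi and Yoshioka proved that the moduli scheme of $v$-twisted semistable sheaves with Mukai vector $v$ is normal, and that its singularities are rational double points whose types are read off from the stable factors. We give a short proof from the foundational facts about moduli of sheaves. The main point is that a regular function on the resolution descends to the moduli scheme, because it is the trace of an endomorphism of a perfect complex on the Quot scheme.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex K3 surface with an ample divisor $H$. The Mukai vector $v(F)=\mathrm{ch}(F)\sqrt{\mathrm{td}_X}$ of a sheaf lies in the even lattice $\ZZ\oplus\NS(X)\oplus\ZZ$, with pairing $\langle(r,\xi,a),(r',\xi',a')\rangle=\xi\cdot\xi'-ra'-r'a$. Riemann--Roch and Serre duality give
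\[
\chi(F,F')=-\langle v(F),v(F')\rangle,\qquad \Ext^i(F,F')\cong\Ext^{2-i}(F',F)^*.
\]
For a rational Mukai vector $w$ of positive rank, put $p_w(F,m)=-\langle w,v(F(mH))\rangle/\rk F$. A torsion-free sheaf $F$ is \emph{$w$-semistable} if $p_w(F',m)\le p_w(F,m)$ for all $0\ne F'\subsetneq F$ and $m\gg0$. It is \emph{$w$-stable} if these inequalities are strict. This is the $w$-twisted stability of \cite{MW,OY}. Let $\overline M_H^w(v)\supset M_H^w(v)$ be the moduli schemes of $w$-semistable and $w$-stable sheaves with Mukai vector $v$.

Fix a primitive $v=(r,\xi,a)$ with $r>0$ and $v^2=0$. Let $\Lambda$ be the lattice of Mukai vectors $u$ with $\langle u,v\rangle=0$ and $r\,c_1(u)\cdot H=(\rk u)\,\xi\cdot H$. Then
\[
\Lambda_\QQ=\QQ v\oplus\Lambda_0,\qquad
\Lambda_0=\{(0,D,D\cdot\xi/r): D\in\NS(X)_\QQ,\ D\cdot H=0\}.
\]
By the Hodge index theorem, $\Lambda_0$ and $\Lambda/\ZZ v$ are negative definite. Call $\alpha\in\Lambda_0$ \emph{general} if $\langle\alpha,u\rangle\neq0$ for all $u\in\Lambda$ with $u^2=-2$. This excludes finitely many hyperplanes, the walls of the Weyl chambers.

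\begin{theorem}[Onishi--Yoshioka \cite{OY}]
Let $\alpha\in\Lambda_0$ be general, with $|\alpha^2|$ sufficiently small. Put $M=\overline M_H^v(v)$ and $Y=\overline M_H^{v+\alpha}(v)$.
\begin{enumerate}
\item The scheme $M$ is normal.
\item We have $Y=M_H^{v+\alpha}(v)$, and there is a surjective morphism $\phi\colon Y\to M$ which is the minimal resolution of singularities.
\item Let $x\in M$ be a strictly semistable point, represented by $\bigoplus_{i=0}^nE_i^{\oplus a_i}$ with pairwise non-isomorphic $v$-stable sheaves $E_i$ and $a_i>0$. Put $v_i=v(E_i)$. Then $(-\langle v_i,v_j\rangle)_{i,j=0}^n$ is a Cartan matrix of type $\tilde A_n$, $\tilde D_n$ or $\tilde E_n$, and some $a_i$ equals $1$. If $a_0=1$, then $x$ is a rational double point whose type $A_n$, $D_n$ or $E_n$ is that of $(-\langle v_i,v_j\rangle)_{i,j=1}^n$.
\end{enumerate}
\end{theorem}

\subsection*{Known proofs}
Abe \cite{Ab} obtained (2), normality in type $\tilde A_n$, and (3) for $n\le2$, working with Gieseker stability. Onishi and Yoshioka \cite{OY} proved the general case. They construct the exceptional curves as Brill--Noether loci, using the existence theorem for semistable sheaves of square $-2$, and then compute the intersections. For normality they deform $X$, prove that a relative Quot scheme is normal, and return to the special fibre by base change. Yoshioka \cite{Y2} later extended the theorem to perverse coherent sheaves.

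The shortest route I know in the later literature has two steps. First, the formality theorem for $R\Hom(F,F)$ \cite{BZ,BMM,Da} and the \'etale slice theorem identify $M$ locally with a quiver variety; see \cite{AS1,AS2}, where normality is deduced in this way in much greater generality. Second, the quiver variety of an affine Dynkin quiver at the minimal imaginary root is, as a scheme, the corresponding Kleinian singularity \cite{Kr,CBH,CB}. Both steps are substantial theorems, and the second is itself the local form of the statement to be proved.

\subsection*{What is new}
The contribution of this note is the proof, which has three steps.
\begin{itemize}
\item A standard dimension count shows that the Quot scheme is reduced (\S3).
\item A trace gives an explicit inverse to $\cO_M\to\phi_*\cO_Y$ (\S4). This proves (1) and (2) before anything is known about the exceptional curves.
\item Two first Chern class computations show that the exceptional curves over $x$ span an orthogonal summand of the root lattice of the $v_i$ (\S5). That lattice is indecomposable, which gives (3).
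\end{itemize}
To my knowledge the last two arguments are new; their ingredients are credited where they occur. The proof needs no formality theorem, slice theorem or quiver variety. It also needs no deformation of $X$, no existence theorem for sheaves, no derived equivalence and no Hodge isometry. All Dynkin types and all chambers are treated at once.

\subsection*{Facts used}
Besides general algebraic geometry and the list of affine Dynkin diagrams, we use the following classical facts. They also underlie the proof in \cite{OY}.

\smallskip\noindent\textbf{(F1)} \cite{MW}, \cite[\S2]{Y1}.
The scheme $\overline M_H^w(v)$ is projective, and its closed points are the $S$-equivalence classes. The stack of $w$-semistable sheaves with Mukai vector $v$ is $[R/\GL_N]$, for an open subscheme $R$ of a Quot scheme, and $\pi\colon R\to\overline M_H^w(v)$ is a good quotient. In particular $\pi$ is affine and surjective, and the structure sheaf of the quotient is $(\pi_*\cO_R)^{\GL_N}$.

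\smallskip\noindent\textbf{(F2)} \cite{Mu1,Ar}.
Obstructions to deforming a torsion-free sheaf $F$ on $X$ have trace zero. So its formal semiuniversal deformation space is cut out in $\Ext^1(F,F)$ by $\dim\Ext^2(F,F)-1$ equations.

\smallskip\noindent\textbf{(F3)} \cite{Mu1}, \cite[Appendix 2]{Mu2}.
The scheme $M_H^w(v)$ is smooth, has tangent space $\Ext^1(F,F)$ at $F$, and carries a symplectic form. A universal family exists \'etale locally. The obstruction to gluing is a Brauer class, so a universal family exists over any $\PP^1\subset M_H^w(v)$. Globally there is a \emph{quasi-universal} family, which is \'etale locally the direct sum of a fixed number $\rho>0$ of copies of a universal family.

\smallskip\noindent\textbf{(F4)} \cite[III.2--III.7]{BHPV}.
A birational morphism from a smooth projective surface with trivial canonical bundle onto a normal surface is the minimal resolution. A fibre containing a curve is a union of smooth rational $(-2)$-curves. These form a basis of a negative definite root lattice of type $A$, $D$ or $E$, and their image is a rational double point of that type.

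\smallskip
From now on $\pi\colon R\to M$ is the quotient in (F1) for $w=v$, and ``(semi)stable'' means $v$-(semi)stable.

\section{Stable factors and the morphism $\phi$}

This section is standard; compare \cite{OY}. Let $\cA$ consist of $0$ and the semistable sheaves with Mukai vector in $\Lambda$. These are the semistable sheaves with one fixed polynomial $p_v$. So $\cA$ is an abelian category of finite length, closed under extensions, and its simple objects are its stable sheaves. For non-isomorphic stable $E,E'\in\cA$ we therefore have
\begin{equation}\label{eq:pair}
\Hom(E,E')=\Ext^2(E,E')=0,\qquad \langle v(E),v(E')\rangle=\dim\Ext^1(E,E')\ge0 .
\end{equation}
Let $E$ be any sheaf with $\End(E)=\CC$, $v(E)\in\Lambda$ and $0<\rk E<r$. Then $v(E)\notin\ZZ v$, so the even integer $v(E)^2=\dim\Ext^1(E,E)-2$ is negative. Hence
\begin{equation}\label{eq:rigid}
v(E)^2=-2,\qquad \Ext^1(E,E)=0 .
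\end{equation}

\begin{lemma}\label{lem:factors}
\textup{(a)} The scheme $M$ has finitely many strictly semistable points.

\textup{(b)} At such a point, $(-\langle v_i,v_j\rangle)_{i,j=0}^n$ is a Cartan matrix of type $\tilde A_n$, $\tilde D_n$ or $\tilde E_n$, and $(a_i)$ is its primitive positive null vector.

\textup{(c)} If $F$ and $F'$ represent different points of $M$, then $\Ext^*(F,F')=0$.
\end{lemma}

\begin{proof}
(a) A stable factor $E_i$ at such a point satisfies \eqref{eq:rigid}. By \eqref{eq:pair} it is then determined by $v_i$. Since $\Lambda/\ZZ v$ is definite, $\Lambda$ has only finitely many vectors of square $-2$ and rank between $0$ and $r$.

(b) By \eqref{eq:pair} and \eqref{eq:rigid}, the matrix is a symmetric generalized Cartan matrix. It annihilates $(a_i)$, because $\sum a_iv_i=v$. If $I$ is a connected component of its diagram, then $u=\sum_{i\in I}a_iv_i$ satisfies $u^2=\langle u,v\rangle=0$. So $u\in\ZZ v$, and comparing ranks shows that $I$ is the whole diagram. An indecomposable symmetric generalized Cartan matrix with a positive null vector is of type $\tilde A$, $\tilde D$ or $\tilde E$ and has corank one \cite[Theorems 4.3 and 4.8]{Kac}. The vector $(a_i)$ is primitive because $v$ is.

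(c) Consider the graph whose vertices are the stable objects of $\cA$, two of them being joined when their $\Ext^1$ is non-zero. If a vertex $E$ is not a factor of $F$, then $0=\langle v(E),v(F)\rangle$ is a sum of the non-negative terms \eqref{eq:pair}. So $E$ is joined to no factor of $F$. By (b), the factors of $F$ thus form a connected component of the graph, and this component determines their multiplicities. The same is clear if $F$ is stable. Hence $F$ and $F'$ give different components, and all Ext groups between their factors vanish.
\end{proof}

\begin{lemma}\label{lem:alpha}
For $\alpha$ as in the Theorem and sheaves with Mukai vector $v$,
\[
\text{stable}\ \Longrightarrow\ (v+\alpha)\text{-stable}\ \Longleftrightarrow\ (v+\alpha)\text{-semistable}\ \Longrightarrow\ \text{semistable}.
\]
\end{lemma}

\begin{proof}
Each condition implies slope semistability. Let $F$ be slope semistable with $v(F)=v$, and let $w$ be $v$ or $v+\alpha$. Since $\langle w,v\rangle=0$, the sheaf $F$ is $w$-semistable if and only if $\langle w,v(F')\rangle\ge0$ for all saturated $0\ne F'\subsetneq F$ of the same slope. It is $w$-stable if and only if these inequalities are strict.

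As $F$ and $F'$ vary, the vectors $v(F')$ form a finite set $\cW$, by boundedness and Grothendieck's lemma \cite[3.3.7 and 1.7.9]{HL}. Take $|\alpha^2|$ so small that $|\langle\alpha,u\rangle|<1$ for all $u\in\cW$. As $\langle v,u\rangle$ is an integer, the two outer implications follow.

A strictly $(v+\alpha)$-semistable sheaf would have a $(v+\alpha)$-stable subsheaf whose Mukai vector $u\in\cW$ satisfies $\langle v+\alpha,u\rangle=0$. Then $\langle v,u\rangle=\langle\alpha,u\rangle=0$. So $u\in\Lambda$, and $u^2=-2$ by \eqref{eq:rigid}. This is impossible because $\alpha$ is general.
\end{proof}

Thus $Y=M_H^{v+\alpha}(v)$, and taking $S$-equivalence classes defines a morphism $\phi\colon Y\to M$. Every stable point of $M$ has exactly one preimage. By (F1) and (F3), $Y$ is smooth and projective of pure dimension $2$, with trivial canonical bundle. We may assume $M\neq\emptyset$, since otherwise there is nothing to prove.

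\section{Reducedness}

The following count is modelled on Lusztig's for nilpotent quiver representations \cite[\S12]{Lu}.

\begin{lemma}\label{lem:count}
If $x\in M$ is strictly semistable, then $\dim\pi^{-1}(x)\le N^2$.
\end{lemma}

\begin{proof}
In the stack of coherent sheaves on $X$, let $\fB_u$ be the locus of objects of $\cA$ that have Mukai vector $u$ and all their factors among the factors $E_0,\dots,E_n$ of $x$. We show by induction on the rank that $\fB_u$ is constructible, of stack dimension at most $u^2/2$. The lemma is the case $u=v$, and the case $u=0$ is trivial.

Given $0\ne F\in\fB_u$, choose $i$ with $k=\dim\Hom(E_i,F)>0$. Evaluation gives an exact sequence
\[
0\to A\to F\to F'\to0,\qquad A\cong E_i^{\oplus k},\quad F'\in\fB_{u'},\quad u'=u-kv_i .
\]
Since $\Ext^1(E_i,E_i)=0$, we have $\Hom(E_i,F')=0$. Equivalently, $\Ext^2(F',A)=0$.

For fixed $i$ and $k$, consider the stack of all such sequences with $\Ext^2(F',A)=0$. It maps to $B\GL_k\times\fB_{u'}$ with fibres $[\Ext^1(F',A)/\Hom(F',A)]$, which have dimension $-\chi(F',A)=k\langle u',v_i\rangle$. Its dimension is therefore at most
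\[
-k^2+\tfrac12u'^2+k\langle u',v_i\rangle=\tfrac12u^2 .
\]
The map sending a sequence to $F$ is representable, so its image satisfies the same bound. Finally, $\fB_u$ is the union of finitely many such images.
\end{proof}

\begin{proposition}\label{prop:reduced}
The scheme $R$ is reduced and its stable locus is dense. Consequently $M$ is reduced and $\phi$ is surjective.
\end{proposition}

\begin{proof}
Let $s\in R$ correspond to a sheaf $F$, and put $h=\dim\End(F)$. Then $\dim\Ext^2(F,F)=h$ and $\dim\Ext^1(F,F)=2h$. At $s$, the scheme $R$ is formally smooth of relative dimension $N^2-h$ over the deformation space of $F$. By (F2), $\widehat\cO_{R,s}$ is the quotient of a power series ring in $N^2+h$ variables by $h-1$ elements.

Hence every component of $R$ has dimension at least $N^2+1$. The stable locus, where $h=1$, is smooth of dimension $N^2+1$. By Lemmas \ref{lem:factors}(a) and \ref{lem:count} its complement has dimension at most $N^2$, so the stable locus is dense. Thus $R$ has pure dimension $N^2+1$ and is a local complete intersection. Being Cohen--Macaulay and generically smooth, it is reduced.

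By (F1), $M$ is also reduced with dense stable locus. The image of $\phi$ is closed and contains that locus.
\end{proof}

\section{Normality by a trace}

Write $G_y$ for the sheaf corresponding to $y\in Y$. Let $\cE$ be a quasi-universal family on $Y\times X$, with fibres $G_y^{\oplus\rho}$. For a flat family $\cF=(F_t)_{t\in T}$ of sheaves on $X$, put
\[
\Phi(\cF)=Rp_*R\mathcal Hom(\cF,\cE),\qquad p\colon T\times Y\times X\to T\times Y,
\]
with pullbacks understood. Since $X$ is smooth and projective, this is a perfect complex on $T\times Y$ whose formation commutes with base change. Its derived fibre at $(t,y)$ is $R\Hom(F_t,G_y)^{\oplus\rho}$. For a single sheaf $F$, it is a complex $\Phi(F)$ on $Y$. By Grothendieck--Riemann--Roch, the Chern character of $\Phi(F)$ is a linear function of $v(F)$.

The next lemma goes back to Mukai \cite{Mu2}.

\begin{lemma}\label{lem:point}
For $y\in Y$ we have $\Phi(G_y)\cong\CC_y^{\oplus\rho}[-2]$. Moreover, $Y$ is connected.
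\end{lemma}

\begin{proof}
For $y'\ne y$ we have $\Ext^*(G_y,G_{y'})=0$, by $(v+\alpha)$-stability, Serre duality and $v^2=0$. So $\Phi(G_y)$ is supported at $y$. The spaces $\Ext^i(G_y,G_y)$ have dimensions $1,2,1$. Hence, \'etale locally at $y$, the complex $\Phi(G_y)$ is the sum of $\rho$ copies of a complex $\cO\to\cO^2\to\cO$ whose differentials vanish at $y$. Their linear terms are the Yoneda products with $T_yY=\Ext^1(G_y,G_y)$. For the first differential this is the identity of $\Ext^1$, and for the second it is the Serre duality pairing. So the two entries of each differential are local coordinates, and the complex is the Koszul complex of $y$.

Let $Y_0$ be a connected component of $Y$. The number $\chi(Y_0,\Phi(G_y))$ equals $\rho$ if $y\in Y_0$, and $0$ otherwise. It depends only on $v(G_y)=v$, so $Y_0=Y$.
\end{proof}

\begin{proposition}\label{prop:trace}
The map $\cO_M\to\phi_*\cO_Y$ is an isomorphism.
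\end{proposition}

\begin{proof}
It is injective by Proposition \ref{prop:reduced}. Let $U\subset M$ be an affine open set, and put
\[
V=\phi^{-1}(U),\qquad S=\pi^{-1}(U)=\Spec B .
\]
Given $f\in\cO(V)$, we construct $g\in B^{\GL_N}=\cO(U)$ with $\phi^*g=f$.

Let $\cF=(F_s)_{s\in S}$ be the universal quotient. By Lemma \ref{lem:factors}(c), the derived fibre of $\Phi(\cF)$ at a closed point $(s,y)$ vanishes unless $\pi(s)=\phi(y)$. So the support of $\Phi(\cF)$, which is closed in $S\times Y$, lies in $S\times V$. Therefore
\[
R\Gamma(S\times Y,\Phi(\cF))\cong R\Gamma(S\times V,\Phi(\cF)).
\]
Since $Y$ is projective, the left side is represented by a bounded complex $P$ of finitely generated projective $B$-modules. On the right side, multiplication by $f$ is a $B$-linear endomorphism. It is represented by a chain map $f_P\colon P\to P$. Define
\[
g=\frac1\rho\sum_i(-1)^i\tr(f_P\mid P^i)\in B .
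\]

Let $s\in S$ be a closed point. By base change, $\rho\,g(s)$ is the alternating sum of the traces of $f$ on the cohomology of $R\Gamma(V,\Phi(F_s))$. If $F_s$ is stable, then $F_s\cong G_y$ for a unique $y\in V$. By Lemma \ref{lem:point} the cohomology is then $\CC^\rho$ in degree $2$, and $f$ acts on it by the scalar $f(y)$. Thus
\begin{equation}\label{eq:value}
g(s)=f(y)\qquad\text{whenever $F_s\cong G_y$ is stable.}
\end{equation}
In particular $g$ is $\GL_N$-invariant on the stable locus of $S$. That locus is dense and $S$ is reduced, so $g\in B^{\GL_N}$. By \eqref{eq:value}, $\phi^*g=f$ on the locus of $v$-stable sheaves in $V$. This open set is dense because $Y$ is irreducible, so $\phi^*g=f$.
\end{proof}

\begin{proof}[Proof of parts \textup{(1)} and \textup{(2)} of the Theorem]
For every non-empty affine open $U\subset M$, the ring $\cO(U)=\cO(\phi^{-1}U)$ is an integrally closed domain, since $Y$ is smooth and irreducible. So $M$ is normal. Over the stable locus $\phi$ is proper and bijective, hence finite, hence an isomorphism by Proposition \ref{prop:trace}. Thus $\phi$ is birational and surjective, and it is the minimal resolution by (F4).
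\end{proof}

\section{The type of the singularity}

Let $x$ be as in part (3). The first assertion of (3) is Lemma \ref{lem:factors}(b). Every diagram $\tilde A_n$, $\tilde D_n$, $\tilde E_n$ has a vertex with $a_i=1$, and deleting any such vertex leaves $A_n$, $D_n$, $E_n$ respectively. Assume $a_0=1$. Then
\[
L=(\ZZ v_0+\dots+\ZZ v_n)/\ZZ v
\]
is the negative definite root lattice with simple roots $v_1,\dots,v_n$. It has no non-trivial orthogonal decomposition. Indeed, $L$ is even and definite, so each root lies in one of the summands, and the diagram is connected.

Let $\Gamma\subset H^2(Y,\QQ)$ be the lattice spanned by the curves in $Z=\phi^{-1}(x)$. Root lattices of different types are not isometric. So by (F4) it remains to prove that $\Gamma\cong L$.

\subsection*{Step 1: a map $\theta\colon L\to\Gamma$}
Put $\theta(v(F))=-c_1(\Phi(F))/\rho$. This is Mukai's homomorphism \cite{Mu2}, up to sign, and $\theta(v)=0$ by Lemma \ref{lem:point}. By Lemma \ref{lem:factors}(c), applied to $\bigoplus E_i^{\oplus a_i}$, the cohomology sheaves of $\Phi(E_i)$ are supported in $Z$. \'Etale locally each of them is a sum of $\rho$ copies of one sheaf, so its length along any curve is divisible by $\rho$. Hence $\theta(v_i)\in\Gamma$.

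\subsection*{Step 2: $\Gamma\neq0$}
Choose $y\in Z$ and a stable subobject $E_i\subset G_y$ in $\cA$. Since $\End(G_y)=\CC$, we have $\Hom(G_y,E_i)=0$, that is, $\Ext^2(E_i,G_y)=0$. Also $\chi(E_i,G_y)=0$. So near $y$ the complex $\Phi(E_i)$ is a map between two vector bundles of equal rank. Its determinant vanishes at $y$, because $\Hom(E_i,G_y)\ne0$. It therefore vanishes along a curve, which lies in $Z$ by Step 1.

\subsection*{Step 3: a map $\iota\colon\Gamma\to L$}
Let $C\cong\PP^1$ be a curve in $Z$, and let $\cG$ be a universal family on $C\times X$. We claim that $\cG$ has a filtration with quotients of the form $\cO_C(d_j)\boxtimes E_{i_j}$. (Compare \cite[\S3]{BM}.)

The closed sets $\{c:\Hom(E_i,\cG_c)\ne0\}$ cover $C$, so one of them equals $C$. For this $i$, the direct image of $\mathcal Hom(\cO_C\boxtimes E_i,\cG)$ on $C$ is a non-zero vector bundle. Choose a non-zero map $\cO_C(d)\boxtimes E_i\to\cG$ with $d$ maximal. If it vanished on the fibre over some $c$, it would factor through $\cG(-c)$, contradicting maximality. Since $E_i$ is simple in $\cA$, the map is thus injective on every fibre. Its cokernel is again a flat family of objects of $\cA$ with factors among $E_0,\dots,E_n$. The claim follows by induction on the rank.

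Fix such a filtration for each $C$, and note that $\sum_jv_{i_j}=v$. Define
\[
\iota(C)=\sum_jd_jv_{i_j}\in L,
\]
and extend linearly to $\Gamma$.

\subsection*{Step 4: two identities}
We claim that
\begin{equation}\label{eq:adjoint}
\theta(u)\cdot C=\langle u,\iota(C)\rangle\quad(u\in L),\qquad\qquad \theta(\iota(C))=C .
\end{equation}

For the first identity, write $\cE|_{C\times X}\cong W\otimes\cG$, where $W$ is a vector bundle of rank $\rho$ on $C$. By the filtration, $\Phi(E_i)|_C$ has class $\sum_j\chi(E_i,E_{i_j})[W(d_j)]$ in the Grothendieck group of $C$. Its degree is
\[
-\sum_j\langle v_i,v_{i_j}\rangle(\deg W+\rho d_j)=-\rho\,\langle v_i,\iota(C)\rangle ,
\]
because $\langle v_i,v\rangle=0$. This is the first identity for $u=v_i$.

For the second, push the complex $\Phi(\cG)$ forward from $C\times Y$ to $Y$, and compute $c_1$ in two ways. By the filtration, $\Phi(\cG)$ has class $\sum_j[\cO_C(-d_j)\boxtimes\Phi(E_{i_j})]$. Its direct image has class $\sum_j(1-d_j)[\Phi(E_{i_j})]$, so
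\[
c_1=-\rho\,\theta(v)+\rho\,\theta(\iota(C))=\rho\,\theta(\iota(C)).
\]
On the other hand, by Lemma \ref{lem:point} the derived restriction of $\Phi(\cG)[2]$ to each $\{c\}\times Y$ is the sheaf $\CC_c^{\oplus\rho}$. By the local criterion for flatness, $\Phi(\cG)[2]$ is a sheaf flat over $C$. It is supported on the graph of $C\hookrightarrow Y$ and has length $\rho$ along this graph. Hence $c_1=\rho\,C$, which proves \eqref{eq:adjoint}.

\subsection*{Conclusion}
By \eqref{eq:adjoint}, $\langle\iota(C),\iota(C')\rangle=C\cdot C'$ for all curves $C,C'\subset Z$, so $\iota$ is an isometric embedding. The second identity gives $L=\iota(\Gamma)\oplus\ker\theta$, and the first shows that this sum is orthogonal. Since $L$ is indecomposable and $\Gamma\ne0$, we get $\iota(\Gamma)=L$. This proves (3) and completes the proof of the Theorem. \qed

\section{Two remarks on the trace argument}

These remarks are not used in the proof.

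\begin{remark}
The definition of $g$ imitates the Hilbert--Chow morphism, which is built from traces of functions on sheaves of finite length. Here the complex $\Phi(F_s)$ plays the role of such a sheaf, although its support may contain curves. For related comparisons between contractions and moduli of point-like objects, see \cite{To,Y2}.
\end{remark}

\begin{remark}
The usual way to prove that a moduli space of sheaves is normal is to apply Serre's criterion to $R$, as in \cite{KLS}. That cannot replace Proposition \ref{prop:trace}, because $R$ need not be normal.

Suppose that $x$ has type $\tilde D_4$, with central factor $E$. Let $F'$ be the extension of $E$ by the sum of the other four factors whose class has all four components non-zero. Then $\End(F')=\CC$ and $\Hom(E,F')=0$. By the count in Lemma \ref{lem:count}, the sequences $0\to E\to F\to F'\to0$ form a stack of dimension $-1-1+2=0$. The subsheaf $E\subset F$ is unique, so these sheaves $F$ fill a subset of codimension one in $R$. Each has the non-scalar endomorphism $F\to F'\to E\to F$. At these points the tangent space of $R$ has dimension $N^2+\dim\End(F)>\dim R$, so $R$ is singular in codimension one.
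\end{remark}

\end{document}
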